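\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,cite}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\R_{\ge0}}
\newcommand{\yr}{y_{\rm ref}}
\newcommand{\um}{u_{\max}}
\newcommand{\e}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}

\begin{document}
\title{Funnel MPC for systems with unstable internal dynamics\\ and prescribed input limits}
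\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that Funnel MPC with a long prediction horizon keeps the tracking error uniformly inside a
prescribed funnel if, and only if, some bounded input does so. This holds for every linear system,
and for nonlinear systems with eventually periodic reference and funnel under a detectability and a
local controllability condition. A further nonlinear class is covered for arbitrary references. No
relative degree, minimum phase property, dissipativity or terminal condition is needed. In the linear
and the periodic case, a second pole in the stage cost extends the equivalence to prescribed input
limits. For linear systems, the mean closed-loop cost is optimal up to an error that decays
exponentially with the horizon.
\end{abstract}

\section{Introduction}

Model Predictive Control (MPC) computes a feedback by solving an Optimal Control Problem (OCP) on a
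moving horizon~\cite{GP17}. It can be used only if each of these problems has a solution. This
property, recursive feasibility, is commonly enforced by terminal conditions, which are hard to design
when the constraints vary in time.

Funnel MPC (FMPC), introduced in~\cite{BKW20} and inspired by funnel control~\cite{IRS02}, avoids
terminal conditions for the problem of tracking a reference within a prescribed error funnel. Its
stage cost has a pole on the funnel boundary. Berger, Dennst\"adt, Ilchmann and
Worthmann~\cite{BDIW22} proved that this pole alone gives recursive feasibility, for every horizon,
under three conditions: the relative degree is one, the internal dynamics are bounded-input,
bounded-state (BIBS) stable, and the input bound is large enough. Higher relative degrees were treated
in~\cite{Den22,BD22,BD24} by putting error derivatives into the cost; see also the
thesis~\cite{Den26}. Recently, the BIBS condition was relaxed in~\cite{KKB26} for linear
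port-Hamiltonian systems of relative degree one, whose zero dynamics are Lyapunov stable, and funnels
with integrable radius.

These works do not cover exponentially unstable zero dynamics or an input limit dictated by the
actuator. In both situations there are states with small tracking error from which every input
eventually violates the funnel. The stage cost is finite at these states, and the set they form is in
general unknown. In funnel control, the first difficulty has been addressed for a class of linear
systems by redefining the output~\cite{Ber20}, and the second by widening the funnel during
saturation~\cite{Ber24}.

In the present paper we show that, for three system classes, FMPC with a long horizon solves the
tracking problem \emph{whenever it can be solved at all} (Theorem~\ref{thm:main}). The first class
consists of all linear systems. The second contains the class of~\cite{BDIW22} as well as nonlinear
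systems with unstable linear internal dynamics. The third consists of general control affine systems
satisfying a detectability and a local controllability condition, with eventually periodic reference
and funnel. In the absence of an input limit, the algorithm is that of~\cite{BDIW22}, unchanged. In
the first and third class, an input limit is handled by a second pole. For linear systems we also
confirm the good performance that was observed numerically in~\cite{BDIW22}: no controller obeying
the same input bound improves on the mean cost of FMPC by more than an exponentially small amount
(Theorem~\ref{thm:perf}).

Long horizons are a familiar substitute for terminal conditions, but the available results rest on
different hypotheses. In~\cite{BGW14,PSFL26} the system is steered to an equilibrium at which the
stage cost vanishes. Barrier function based MPC~\cite{WH04,FE17} also stabilizes an equilibrium, with
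the help of terminal ingredients. The closest result on unstable zero dynamics that we know is due to
K\"ohler, M\"uller and Allg\"ower~\cite{KMA22}. It concerns periodic signals and assumes a
nonresonance condition and a strictly feasible solution of the regulator equations, so that exact
tracking is possible. When the cost cannot be driven to zero, one is in the setting of economic MPC,
where feasibility is derived from strict dissipativity or a turnpike
property~\cite{FB15,KMA19,SHMA22}. We assume neither, and Example~\ref{ex:input} shows that a long
horizon by itself is not enough. Exponentially small regret is known for unconstrained linear
problems~\cite{Lin21}, and for constrained problems under an additional regularity
assumption~\cite{Lin22}.

Our proof does not use the optimal value as a Lyapunov function. We show that it increases by at most
a constant per step, where the constant does not depend on the horizon. To become large, it must
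therefore pass many levels, and the closed-loop cost is small just after the last passage of each
level. A compactness argument shows that only boundedly many well-separated levels can be passed in
this way.

The paper is organized as follows. Section~\ref{sec:problem} contains the assumptions, the algorithm
and the main results. Section~\ref{sec:examples} illustrates the system classes and shows that the
long horizon, the second pole, the controllability condition and periodicity cannot be omitted. The
proofs are given in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} concludes.

\medskip\noindent
\textbf{Notation:} $\|\cdot\|$ is the Euclidean norm or the induced matrix norm, and
$\|\cdot\|_\infty$ is the essential supremum norm. $W^{1,\infty}$ is the space of bounded Lipschitz
functions. We write $|Z|$ and $\mathbf 1_Z$ for the Lebesgue measure and the indicator function of a
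set $Z$, and $\sat_M$ for the projection of $\R$ onto $[-M,M]$.

\section{Problem formulation and structural assumptions}\label{sec:problem}

We study systems
\begin{equation}\label{eq:sys}
  \dot x(t)=f(x(t))+g(x(t))u(t),\qquad y(t)=h(x(t)),\qquad x(0)=x^0\in X^0,
\end{equation}
where $f\in\mathcal C^1(\R^n,\R^n)$, $g\in\mathcal C^1(\R^n,\R^{n\times m})$,
$h\in\mathcal C^2(\R^n,\R^p)$ and $\emptyset\ne X^0\subseteq\R^n$. The dimensions $m$ and $p$ may
differ. A \emph{process} on an interval $I$ is a pair $(x,u)$ such that $u\in L^2_{\rm loc}(I,\R^m)$
and $x$ is a Carath\'eodory solution of the differential equation on $I$.

\subsection{Control objective}

We are given a reference $\yr\in W^{1,\infty}(\Rp,\R^p)$, a funnel function
$\phi\in W^{1,\infty}(\Rp,\R)$ with $\inf\phi>0$, and an input limit $\um\in(0,\infty]$. We call
$(\phi,\yr)$ the \emph{data}. The error $e=y-\yr$ lies in the funnel at time $t$ if
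$\phi(t)\|e(t)\|<1$, that is, if $d(t,x(t))>0$, where
\[
  d(t,x):=1-\phi(t)^2\|h(x)-\yr(t)\|^2 .
\]
For $M\in(0,\um)$, a process on $I$ is \emph{$M$-admissible} if $\|u\|_\infty\le M$ and
$d(t,x(t))>0$ for all $t\in I$. It is \emph{admissible} if this holds for some such $M$. It is
\emph{reachable} if it is a restriction of an admissible process that starts in $X^0$ at time $0$. The
pairs $(t,x(t))$ on such a process are called reachable as well.

\begin{definition}\label{def:solvable}
The tracking problem is \emph{solvable on $X^0$} if there are $\e\in(0,1)$ and $M_1\in(0,\um)$ such
that for each $x^0\in X^0$ there is a process $(\bar x,\bar u)$ on $\Rp$ with
\[
  \bar x(0)=x^0,\qquad\|\bar u\|_\infty\le M_1,\qquad
  \phi(t)\|h(\bar x(t))-\yr(t)\|\le1-\e\quad\text{for all }t\ge0 .
\]
We call such a process a \emph{witness}.
\end{definition}

A witness may depend on the entire future of the data, and it is not known to the controller.

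\subsection{System classes}

The linearization along a process $(x,u)$ is
\begin{equation}\label{eq:lin}
  \dot z=F(t)z+g(x(t))v,\qquad F(t):=f'(x(t))+\sum_{i=1}^m u_i(t)g_i'(x(t)),
\end{equation}
where $g_i$ is the $i$-th column of $g$. For nonlinear systems we use the following conditions.
\begin{enumerate}
\item[(D)] There is $\tau_0>0$ such that for every $E>0$ there is $R>0$ with the following property.
Each reachable process on an interval $I$ of length $\tau_0$ with $\int_I\|u\|^2\dd t\le E$ satisfies
$\|x(t)\|\le R$ on $I$.
\item[(C)] Let $(x,u)$ be a process on $[s,\infty)$, $s\ge0$, with $d(t,x(t))>0$ and $\|u(t)\|<\um$
almost everywhere and $\int_s^t\|u\|^2=O(t)$ as $t\to\infty$. Then~\eqref{eq:lin} is controllable on
$[s,s']$ for some $s'>s$.
\end{enumerate}
Condition (D) is a variant of norm-observability~\cite{HLAS05}. It says that a large state cannot go
unnoticed while the output is in the funnel and the input energy is bounded. Condition (C) is
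qualitative: no uniformity with respect to the process is required.

\begin{definition}[System classes]\label{def:classes}\leavevmode
\begin{enumerate}
\item[(L)] The system is linear, $\dot x=Ax+Bu$, $y=Cx$, with arbitrary matrices $A,B,C$.
\item[(N1)] Condition (D) holds, $\um=\infty$, and in suitable coordinates $x=(\zeta,\eta)$ the system
reads
\[
  \dot\zeta=A\zeta+B\big(\alpha(x)+\beta(x)u\big),\qquad\dot\eta=q(y,\eta),\qquad y=C\zeta .
\]
Here $A,B,C$ are arbitrary, $\alpha,\beta,q$ are $\mathcal C^1$, and $\beta(x)$ is invertible for all
$x$. The component $\eta$ may be absent. If present, it is BIBS stable: for each $c_0$ there is $c_1$
such that $\|\eta(0)\|+\|y\|_\infty\le c_0$ implies that $\eta$ is global and
$\|\eta\|_\infty\le c_1$.
\item[(N2)] Conditions (D) and (C) hold, and the data are eventually periodic with a common period.
Passing to a multiple of the period, we may fix $P>0$ with
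$\phi(t+P)=\phi(t)$ and $\yr(t+P)=\yr(t)$ for all $t\ge P$.
\end{enumerate}
\end{definition}

\subsection{Stage cost design}

Fix $\lambda>0$ and define
\begin{equation}\label{eq:cost}
  \ell(t,x,u):=\frac1{d(t,x)}-1+\rho(u),\qquad\rho(u):=\frac{\lambda\|u\|^2}{1-\|u\|^2/\um^2},
\end{equation}
with $1/d:=\infty$ for $d\le0$ and $\rho(u):=\infty$ for $\|u\|\ge\um$. Note that
$\ell\ge\lambda\|u\|^2$. If $\um=\infty$, then $\rho(u)=\lambda\|u\|^2$, and inside the funnel $\ell$
is the stage cost of~\cite{BDIW22}. The values outside do not matter, because reaching the boundary
with a bounded input already has infinite cost (Lemma~\ref{lem:margin}). For a process $(x,u)$ we
write
\[
  J(t,t'):=\int_t^{t'}\ell(s,x(s),u(s))\dd s .
\]

\subsection{Main result}

\begin{algo}[FMPC]\label{alg}\ \\
\textbf{Given:} System~\eqref{eq:sys}, the stage cost~\eqref{eq:cost} and a bound $M\in(0,\um)$.\\
\textbf{Set} a time shift $\delta>0$, a horizon $T\ge\delta$, and $t_k:=k\delta$. Start with $k=0$.\\
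\textbf{Steps:}
\begin{enumerate}[(a)]
\item Measure $x(t_k)$.
\item Minimize $J(t_k,t_k+T)$ over all processes on $[t_k,t_k+T]$ that start at $x(t_k)$ and satisfy
$\|u\|_\infty\le M$.
\item Apply a minimizing input on $[t_k,t_{k+1})$, increase $k$ by one and return to (a).
\end{enumerate}
\end{algo}

The algorithm is \emph{initially and recursively feasible} if the OCP in (b) has a minimizer of finite
cost for every $k\ge0$, whichever minimizers were selected before.

\begin{theorem}\label{thm:main}
Assume {\rm(L)}, {\rm(N1)} or {\rm(N2)}, and let $\delta>0$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The tracking problem is solvable on $X^0$.
\item There are $T_0\ge\delta$ and $M_0\in(0,\um)$ such that, for all $T\ge T_0$ and
$M\in[M_0,\um)$, Algorithm~\ref{alg} is initially and recursively feasible for every $x^0\in X^0$,
and there is $\e'>0$ such that all closed-loop solutions satisfy
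\[
  \|u\|_\infty\le M,\qquad\phi(t)\|e(t)\|\le1-\e'\quad\text{for all }t\ge0 .
\]
\end{enumerate}
In the cases {\rm(N1)} and {\rm(N2)}, the closed-loop states in {\rm(ii)} are uniformly bounded.
\end{theorem}

For fixed $M$, let $V(t,\xi;t')\in[0,\infty]$ be the infimum of $J(t,t')$ over all $M$-admissible
processes on $[t,t']$ with $x(t)=\xi$.

\begin{theorem}\label{thm:perf}
Assume {\rm(L)}, let the tracking problem be solvable on $X^0$, and let $\delta>0$. Then $M_0$ can be
chosen such that for each $M\in[M_0,\um)$ there are $K_*,\kappa,T_*>0$ with the following property.
For all $T\ge T_*$, $x^0\in X^0$ and $S>0$, the closed-loop cost satisfies
\[
  J(0,S)\le V(0,x^0;S)+K_*\big(S\me^{-\kappa T}+T\big).
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[(a)]
\item In case (L) the state is bounded if $(C,A)$ is detectable, since $u$ and $y$ are bounded.
\item In case (N2), every initial state close to that of a witness can be steered onto the witness, by
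(C) and Proposition~\ref{prop:bridge}. Hence the initial states from which the problem is solvable
form an open set, and (i) holds on each of its compact subsets.
\item The usual funnels $1/\phi(t)=a\me^{-bt}+c$ are not eventually constant. They can be replaced by
an eventually constant $\tilde\phi$ with $\phi\le\tilde\phi\le(1+\e)\phi$. This narrows the funnel and
preserves solvability.
\item The thresholds $T_0$ and $M_0$ come from compactness arguments, and we give no formula for them.
On the class of~\cite{BDIW22}, the result of that paper is stronger in that it allows every horizon
and $\lambda=0$. Short horizons can fail in our classes, see Example~\ref{ex:horizon}.
\end{enumerate}
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Nonlinear systems covered by the main result}

\begin{example}
With $A=0$ and $B=C=I$, the equations in (N1) are the Byrnes--Isidori form used in~\cite{BDIW22}, and
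(D) holds for every bounded $X^0$. More generally, $\zeta$ may contain derivatives of $y$ and linear
internal dynamics with arbitrary spectrum. For bounded $X^0$, condition (D) then holds, for instance,
if $(C,A)$ is observable and $\alpha,\beta$ are bounded wherever $(y,\eta)$ is bounded.
\end{example}

\begin{example}
Let $a_0,\dots,a_n$ be bounded $\mathcal C^2$ functions, let $c_1\ne0$, and consider
\[
  \dot x_i=x_{i+1}+a_i(x_1,\dots,x_i)\ \ (i<n),\qquad\dot x_n=u+a_n(x),\qquad
  y=\sum_{i=1}^nc_ix_i+a_0(x).
\]
This is a bounded perturbation of an observable linear system, so (D) holds. If
$\dot\psi=-F(t)^\top\psi$ and $\psi_n=0$ on an interval, then $\psi_{n-1},\dots,\psi_1$ vanish in turn,
so (C) holds. For $n=2$, $a_1=\sin x_1$ and $y=x_1-x_2$, the zero dynamics $\dot x_1=x_1+\sin x_1$ are
nonlinear and unstable. For $y=x_1+\sin x_2$ there is no global relative degree.
\end{example}

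\subsection{Necessity of the hypotheses}

\begin{example}[The horizon must be long]\label{ex:horizon}
Let $\dot x_1=x_2$, $\dot x_2=u$, $y=x_1-x_2$, $x^0=0$, $\phi\equiv1$ and $\um=\infty$. Let $\yr$
vanish on $[0,b]$, increase linearly on $[b,b+1]$, and equal $H>1$ afterwards. Put
$\eta(t):=\int_t^\infty\me^{t-s}\yr(s)\dd s$. The process with $x_1=\eta$ tracks $\yr$ exactly with
bounded input. For large $b\ge\log H$, multiplying $\eta$ by a smooth cutoff on $[0,1]$ gives a
witness.

Any admissible process on $\Rp$ is bounded, by observability. Since $\dot x_1=x_1-y$, it satisfies
$x_1(t)=\int_t^\infty\me^{t-s}y(s)\dd s$ and thus $|x_1-\eta|<1$. If $T\le\log H-1$, then FMPC keeps
$x=0$ up to time $b-T$, whereas $\eta(b-T)\ge H\me^{-T-1}\ge1$. So FMPC fails for all $M$ and $\delta$.
\end{example}

\begin{example}[An input limit needs the second pole]\label{ex:input}
Let $\dot x=x+u$, $y=x$, $x^0=0$, $\yr\equiv2$, $\phi\equiv1/3$, $\lambda=1/8$ and $\um=1$. The input
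$u=0$ gives a witness, so Theorem~\ref{thm:main} applies. Now replace $\rho(u)$ by $\lambda u^2$. We
claim that Algorithm~\ref{alg} then becomes infeasible for \emph{all} $T\ge\delta>0$ and $M\in(0,1]$.

The function $k:=1/d-1$ is convex on $(-1,5)$ and $k'(1)=-9/32$, so $k'<-1/4$ on some interval
$(-1,1+r)$ with $r>0$. By the maximum principle, an optimal process on $[0,T]$ satisfies
\[
  u=\sat_M(4\psi),\qquad\psi(t)=-\int_t^T\me^{s-t}k'(x(s))\dd s,\qquad\dot\psi=k'(x)-\psi .
\]
Where $u$ is not saturated, $|\psi|\le1/4$. Hence $u$ is nonincreasing, and $\ddot x\le\dot x$, as
long as $x<1+r$. Suppose that $x(t)\in[0,M]$ and $\dot x(t)\le0$ for some $t<T$. Then $\dot x\le0$ on
$[t,T]$, so $\psi(t)>0$ and $\dot x(t)=x(t)+u(t)>0$, a contradiction. Since also $\dot x>0$ for $x>M$,
optimal processes starting in $[0,M]$ are strictly increasing.

If the closed loop stayed in $[0,M]$, then $x(t_k)$ would converge to some $\xi\in[0,M]$. The optimal
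value is upper semicontinuous in the initial state. By Lemma~\ref{lem:compact}, a limit of the optimal
processes would thus be optimal with $x(0)=x(\delta)=\xi$, which is impossible. So $x$ exceeds $M$,
and then it leaves the funnel for every input bounded by $M$.
\end{example}

\begin{example}[Condition (C) is needed in (N2)]
Let $\dot x_1=x_1-x_2^2$, $\dot x_2=u$, $y=x$, $x^0=0$, $\yr\equiv(-1/2,0)$, $\phi\equiv1$ and
$\um=\infty$. Then (D) holds and $u=0$ gives a witness. Fix a bounded $v\ne0$ with support in $[0,1]$
and mean zero. For $T\ge1$, replacing $u=0$ by $\gamma v$ changes the cost by
$\gamma^2(c_1-c_2\me^T)+O(\gamma^4)$, where $c_1$ and $c_2>0$ do not depend on $T$. So $u=0$ is not
optimal for large $T$, whatever $M$ is.

By the maximum principle, an optimal process has an adjoint $\psi$ with
$u=\sat_M(\psi_2/(2\lambda))$ and $|\dot\psi_2|\le\mathrm{const}\cdot|x_2|$. If $u$ vanished on
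$[0,\delta]$, then $x_2(0)=\psi_2(0)=0$, and Gronwall's lemma would give $u=0$ on $[0,T]$. Therefore
$x_1(\delta)<0$, and $\dot x_1\le x_1$ forces the error out of the funnel. FMPC thus fails for all
large $T$.
\end{example}

\begin{example}[Periodicity is needed in (N2)]
Let $\dot x=u$, $y=h(x)=x^3-3x$, $h(x^0)=-3$ and $\um=\infty$. Conditions (C) and (D) hold. The data
consist of consecutive rounds $j=1,2,\dots$, in which $(\yr,1/\phi)$ interpolates linearly between
\[
  (-3,\tfrac12)\to(0,\tfrac12)\to(0,9)\to(0,\tfrac12)\Rightarrow(0,\tfrac12)\to(3,\tfrac12)
  \to(0,9)\to(-3,\tfrac12).
\]
The step $\Rightarrow$ lasts $j$ time units and every other step lasts one. A witness follows the
outer branches of $h^{-1}(\yr)$ and changes the branch while $1/\phi>4$.

Suppose that FMPC is recursively feasible, and let a round $j\ge T$ begin at time $b$. Then
$x(b)<-2$, and $x<-1$ on $[b,b+1]$ because $h(-1)=2$. An optimal process computed at a time
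$t_k\le b+3$ stays at $0$ once it is there after time $b+1$, as this is the only continuation of cost
zero. Hence $x(b+3)\le0$. During the next two steps $x<1$, because $h(1)=-2$, and so $y\le2$. This
violates the funnel when $(\yr,1/\phi)=(3,\frac12)$. FMPC thus fails for all $T$, $\delta$ and $M$.
\end{example}

\section{Proof of the main result}\label{sec:proof}

In Theorem~\ref{thm:main}, (ii) implies (i) because closed-loop solutions are witnesses. From now on
we assume (i) and fix $\delta$. Unless stated otherwise, constants do not depend on $M$, $T$, $x^0$ or
the current time.

In case (L), passing to the quotient by the unobservable subspace changes neither inputs nor outputs.
We may thus assume that $(C,A)$ is observable. Then every process on an interval $I$ of length one
satisfies
\begin{equation}\label{eq:obs}
  \max_{t\in I}\|x(t)\|^2\le c_{\rm o}\int_I\|Cx\|^2+\|u\|^2\dd t
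\end{equation}
with a fixed $c_{\rm o}$. So (D) holds in all three cases. In particular, the witnesses are uniformly
bounded, and $X^0$ is bounded.

In case (N1) put $w:=\alpha(x)+\beta(x)u$, and in case (L) put $(\zeta,w):=(x,u)$. Then $(\zeta,w)$ is
a process of $\dot\zeta=A\zeta+Bw$, $y=C\zeta$, which we call a \emph{linear process}. Conversely,
consider an admissible linear process that starts at the $\zeta$-component of a reachable pair. In case
(N1), solve $\dot\eta=q(y,\eta)$ and set $u:=\beta(x)^{-1}(w-\alpha(x))$. The output has been bounded
by $\|\yr\|_\infty+\|1/\phi\|_\infty$ since time $0$, so $\eta$ stays in a fixed compact set. We obtain
a process of~\eqref{eq:sys}, the \emph{realization} of $(\zeta,w)$, and bounds on $\zeta$ and $w$ give
a bound on $u$. In case (L), a linear process is its own realization.

We can therefore increase $M_1<\um$ and fix $c>0$ such that
\begin{equation}\label{eq:c}
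  \|u\|\le M_1\quad\text{and}\quad\ell\le c
\end{equation}
along every witness and, in the cases (L) and (N1), along every realization of a piece of its linear
process.

\subsection{Optimal control problems with funnel-like stage costs}

The first lemma is a quantitative form of~\cite[Lem.~4.1]{BDIW22}. The second is the usual direct
method, as in~\cite[Sec.~4.1]{BDIW22}.

\begin{lemma}\label{lem:margin}
Let $D\ge0$ have Lipschitz constant $\Lambda>0$ on a compact interval $I$ of positive length, and let
$\int_I1/D\le E$. Then $\min D\ge\Lambda|I|/(2\me^{\Lambda E}-2)$.
\end{lemma}
\begin{proof}
On one side of a minimum point there is an interval of length $|I|/2$. Hence
$E\ge\int_0^{|I|/2}(\min D+\Lambda s)^{-1}\dd s$, and the claim follows.
\end{proof}

Applying this to $D(t)=d(t,x(t))$, we see that a process on a compact interval with
$\|u\|_\infty\le M<\um$ is $M$-admissible if, and only if, its cost is finite.

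\begin{lemma}\label{lem:compact}
Let $(x_j,u_j)$ be processes on a compact interval, and let $J_j$ be their costs for uniformly
convergent data $(\phi_j,y_{{\rm ref},j})$. Suppose that $\|x_j\|_\infty$ and $J_j$ are bounded. Then,
along a subsequence, $x_j\to x$ uniformly and $u_j\rightharpoonup u$ in $L^2$, where $(x,u)$ is a
process whose cost for the limit data is at most $\liminf J_j$. A bound $\|u_j\|_\infty\le M$ is
inherited by $u$.

In particular, if $(t,\xi)$ is reachable, $t'\ge t+\tau_0$ and $V(t,\xi;t')<\infty$, then this infimum
is attained.
\end{lemma}
\begin{proof}
The $u_j$, and hence the $\dot x_j$, are bounded in $L^2$. Weak compactness and the Arzel\`a--Ascoli
theorem give a convergent subsequence. Since $f(x_j)$ and $g(x_j)$ converge uniformly, we can pass to
the limit in the integral form of~\eqref{eq:sys}. Fatou's lemma applies to the term $1/d-1$. The
functional $\int\rho(u)$ is convex and, by Fatou's lemma, lower semicontinuous on $L^2$, so it is
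weakly lower semicontinuous. The set $\{\|u\|_\infty\le M\}$ is closed and convex, hence weakly closed.
For the last claim, the states of a minimizing sequence are bounded by (D).
\end{proof}

We call a process \emph{$(L,\tau)$-tame at $t$} if it is defined on $[t,t+\tau]$ and
\[
  J(t,t+s)\le L(1+s)\qquad\text{for all }s\in[0,\tau].
\]
Such times are analogous to the Pliss times of smooth dynamics~\cite{Pli72}.

\begin{lemma}\label{lem:tame}\leavevmode
\begin{enumerate}[\rm(a)]
\item A process on $[t,t']$ with $J(t,t')<L(t'-t-\tau)$ is $(L,\tau)$-tame at some time in
$[t,t'-\tau]$.
\item Let $(x_j,u_j)$ be reachable and $(L,\tau_j)$-tame at $\hat t_j$, where $\tau_j\to\infty$. Along
a subsequence, the shifted data $(\phi,\yr)(\hat t_j+\cdot)$ converge locally uniformly to Lipschitz
functions, and $x_j(\hat t_j+\cdot)$ converges locally uniformly to the state of a process on $\Rp$.
For the limit data, this process satisfies $J(0,s)\le L(1+s)$ for all $s\ge0$.
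\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise each time in $[t,t'-\tau]$ is the left end of an interval of some length $s\le\tau$ and
cost greater than $L(1+s)$. Concatenate such intervals, starting at $t$. Each costs more than $L$, so
finitely many of them lead beyond $t'-\tau$. This gives $J(t,t')\ge L(t'-t-\tau)$.

(b) The shifted data are bounded and have a common Lipschitz constant. By tameness and (D), the shifted
states are bounded on each compact interval, uniformly for large $j$. Apply the Arzel\`a--Ascoli
theorem, Lemma~\ref{lem:compact} and a diagonal argument.
\end{proof}

Our constants must not depend on $M$, so the limit in (b) need not be admissible. Its input may come
arbitrarily close to $\um$. If $\um=\infty$, its error may even touch the funnel boundary: the function
$|t|^{2/3}$ has a square integrable derivative and an integrable reciprocal. The next result repairs
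both defects. Its first step shows that an inward pointing condition in the sense of
Soner~\cite{Son86} holds automatically at every contact point.

\begin{prop}\label{prop:bridge}
Let $(x,u)$ be a process on $[s_0,s_1]$ that has finite cost for some Lipschitz data, and let
$d(s_i,x(s_i))>0$ for $i=0,1$. Denote by $z_v$ the solution of~\eqref{eq:lin} with $z_v(s_0)=0$, and
by $\Pi$ the orthogonal projection onto $W:=\{z_v(s_1)\mid v\in L^2\}$. Then there are neighbourhoods
$U_i$ of $x(s_i)$ and constants $K$ and $M_*<\um$ with the following property. For all $\xi_0\in U_0$
and $\xi_1\in U_1$ there is an $M_*$-admissible process $(\tilde x,\tilde u)$ on $[s_0,s_1]$ of cost at
most $K$ with $\tilde x(s_0)=\xi_0$ and $\Pi\tilde x(s_1)=\Pi\xi_1$.
\end{prop}
\begin{proof}
Apply the implicit function theorem to the integral form of~\eqref{eq:sys}. It shows that the solution
$x(\cdot;\xi_0,\tilde u)\in\mathcal C([s_0,s_1],\R^n)$ exists and is a $\mathcal C^1$ function of
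$(\xi_0,\tilde u)\in\R^n\times L^2$ near $(x(s_0),u)$. At this point, its derivative with respect to
the input is $v\mapsto z_v$. Thus
\[
  G(\tilde u):=\Pi\,x(s_1;x(s_0),\tilde u)\in W
\]
has a surjective derivative at $u$, and hence near $u$. Put
\[
  D(t):=d(t,x(t)),\qquad b(t):=g(x(t))^\top\nabla_xd(t,x(t)),\qquad Z:=\{t\mid D(t)=0\}.
\]
Since the cost is finite, $D\ge0$ and $1/D\in L^1$. So $Z$ is a compact null set in $(s_0,s_1)$.

\emph{Step 1}: We show that $b\ne0$ on $Z$. The functions $D$ and $b$ are absolutely continuous, with
$|\dot D|\le c_1+\|b\|\|u\|$ and $\|\dot b\|\le c_1(1+\|u\|)$ for some $c_1$. Hence $Q:=D+\|b\|^2$
satisfies $|\dot Q|\le c_2(1+\sqrt Q\,\|u\|)$ for some $c_2$, and almost everywhere
\[
  \frac{|\dot Q|}{Q}\le c_2\Big(\frac1D+\frac{\|u\|}{\sqrt D}\Big).
\]
The right-hand side is integrable by the Cauchy--Schwarz inequality. As $Q(s_0)>0$, the function
$\log Q$ would stay bounded up to a first zero of $Q$. So $Q$ has no zero.

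\emph{Step 2}: We remove the contact points. If $\um<\infty$, then $u$ is bounded, and $Z$ is empty by
Lemma~\ref{lem:margin}. So let $\um=\infty$ and $Z\ne\emptyset$. Choose smooth functions
$\chi_j:[s_0,s_1]\to[0,1]$ with $\chi_j(s_0)=0$, $\chi_j=1$ on $Z$, and supports whose measures tend to
zero. Let $v_j:=\frac{\rm d}{{\rm d}t}(\chi_jb)\in L^2$ and $r_j:=z_{v_j}-g(x)\chi_jb$. Then
\[
  \dot r_j=Fr_j+\Big(Fg(x)-\tfrac{\rm d}{{\rm d}t}g(x)\Big)\chi_jb,\qquad r_j(s_0)=0 .
\]
Both $F$ and the bracket are integrable, so $\|r_j\|_\infty\to0$ by Gronwall's lemma. We may also take
$\chi_j(s_1)=0$. Then $z_{v_j}(s_1)=r_j(s_1)$ tends to zero in $W$, and there are $v_j'\to0$ in $L^2$
with $z_{v_j'}(s_1)=z_{v_j}(s_1)$. For $v:=v_j-v_j'$ we get $z_v(s_1)=0$ and, uniformly on $Z$,
\[
  \nabla_xd(t,x(t))^\top z_v(t)=\|b(t)\|^2+o(1)\qquad(j\to\infty).
\]
By Step~1 we can fix $j$ such that the left-hand side has a positive lower bound on $Z$, and hence on
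an open neighbourhood of $Z$.

Since $G'(u)$ is surjective and $G'(u)v=0$, there is a curve $u_\gamma=u+\gamma v+o(\gamma)$ in $L^2$
with $G(u_\gamma)=G(u)$. The corresponding states satisfy, uniformly in $t$,
\[
  d(t,x_\gamma(t))=D(t)+\gamma\,\nabla_xd(t,x(t))^\top z_v(t)+o(\gamma).
\]
For small $\gamma>0$ this is positive on the neighbourhood of $Z$. It is also positive on the
complement, where $D$ has a positive minimum. We replace $u$ by $u_\gamma$.

\emph{Step 3}: We truncate the input. At this point $d>0$ along the response to $u$, $\|u\|<\um$
almost everywhere, $G'(u)$ is surjective, and $G(u)=\Pi\hat\xi$, where $\hat\xi$ is the original end
point. Let $m_j\uparrow\um$ strictly and $E_j:=\{t\mid\|u(t)\|\le m_j\}$. The bounded functions that
vanish outside some $E_j$ are dense in $L^2$. So there are an index $l$ and bounded functions $w_i$,
vanishing outside $E_l$, such that the vectors $G'(u)w_i$ form a basis of $W$. By the implicit function
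theorem, the equation
\[
  \Pi\,x\Big(s_1;\xi_0,u'+\sum\nolimits_ia_iw_i\Big)=\Pi\xi_1
\]
has a continuous solution $a=a(\xi_0,\xi_1,u')$ near $(x(s_0),\hat\xi,u)$ that vanishes at this point.
Take $u'=\mathbf 1_{E_j}u$ with a large $j>l$, and take $U_0,U_1$ small. Then the input
$u'+\sum_ia_iw_i$ is bounded by $m_{l+1}$ on $E_l$ and by $m_j$ elsewhere. Moreover, $d$ has a positive
lower bound along its response, uniformly in $\xi_0$ and $\xi_1$. The claim follows with $M_*=m_j$.
\end{proof}

\subsection{Continuation of tame processes}

Assume (N2). Consider tuples $(s_0,s_1,U_0,U_1)$ of rational times $P<s_0<s_1$ and open balls with
rational centres and radii. Such a tuple is a \emph{bridge} if there are $K$ and $M_*<\um$ such that
every point of $U_0$ can be steered to every point of $U_1$ by an $M_*$-admissible process on
$[s_0,s_1]$ of cost at most $K$. By periodicity, the same is then possible on
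$[s_0+\sigma,s_1+\sigma]$ for every $\sigma\in P\N_0$. A process \emph{crosses} the bridge within an
interval $I$, with shift $\sigma\in P\N_0$, if
\[
  [s_0+\sigma,s_1+\sigma]\subseteq I,\qquad x(s_0+\sigma)\in U_0,\qquad x(s_1+\sigma)\in U_1 .
\]
There are countably many bridges, and we fix an enumeration.

\begin{lemma}\label{lem:cover}
Assume {\rm(N2)}. For each $L>0$ there is $N\in\N$ such that every reachable process that is
$(L,N)$-tame at $t$ crosses one of the first $N$ bridges within $[t,t+N]$.
\end{lemma}
\begin{proof}
Otherwise, for each $j$ there is a counterexample $(x_j,u_j)$, $\hat t_j$ for $N=j$. Let
$\sigma_j:=P\lfloor\hat t_j/P\rfloor$. For $j>P$, the process is $(L(1+P),j-P)$-tame at $\sigma_j+P$.
By Lemma~\ref{lem:tame}(b) and periodicity, a subsequence of $x_j(\sigma_j+\cdot)$ converges locally
uniformly on $[P,\infty)$ to the state of a process $(x,u)$ with $J(P,t)=O(t)$ for the original data.

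The set of $t>P$ with $d(t,x(t))>0$ is open and has full measure. Choose a rational $s_0$ in it. By
(C), the linearization is controllable on $[s_0,s_1]$ for all large $s_1$, and we choose such a rational
$s_1$ in the same set. Proposition~\ref{prop:bridge}, with $\Pi=I$, gives a bridge
$(s_0,s_1,U_0,U_1)$ with $x(s_i)\in U_i$. For large $j$ in the subsequence, this bridge is among the
first $j$, and $x_j$ crosses it within $[\hat t_j,\hat t_j+j]$ with shift $\sigma_j$. This is a
contradiction.
\end{proof}

In the other two cases, convexity allows us to steer a tame process onto a witness. Convex combinations
with a trajectory in the interior are used for a related purpose in~\cite{BGW14}. Let
$W:=\im[B,AB,\dots,A^{n-1}B]$. There are $c_{\rm s},\vartheta>0$ such that the following holds.
\begin{enumerate}
\item[(S)] For each $\omega\in W$ and each measurable $Z\subset[0,1]$ with $|Z|\le\vartheta$, there is
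a linear process $(z,v)$ on $[0,1]$ with $z(0)=\omega$, $z(1)=0$, $v=0$ on $Z$ and
$\|z\|_\infty+\|v\|_\infty\le c_{\rm s}\|\omega\|$.
\end{enumerate}
Indeed, the Gramian $\int_{[0,1]\setminus Z}\me^{-As}BB^\top\me^{-A^\top s}\dd s$ maps into $W$ and is
uniformly positive definite on $W$ when $|Z|$ is small. The minimum energy control has the required
properties.

\begin{lemma}\label{lem:merge}
Assume {\rm(L)} or {\rm(N1)}. For each $L>0$ there are $\tau,K>0$ and $M_*<\um$ with the following
property. If $M\in[M_*,\um)$ and a reachable $M$-admissible process is $(L,\tau)$-tame at $t$, then
\[
  V(t,x(t);t')\le K+c\,(t'-t)\qquad\text{for all }t'>t .
\]
\end{lemma}
\begin{proof}
Suppose not, and let $m_j\uparrow\um$. Then for each $j$ there is a counterexample $(x_j,u_j)$,
$\hat t_j$ for $\tau=K=j$ and some $M\ge m_j$. Let $(\bar x_j,\bar u_j)$ be a witness for the initial
state from which this process is reached.

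\emph{Step 1}: We pass to the limit. Apply Lemma~\ref{lem:tame}(b) to both sequences. We obtain limit
data and linear processes $(\zeta,w)$ and $(\bar\zeta,\bar w)$ on $\Rp$. The second is bounded and
satisfies $\phi\|\bar e\|\le1-\e$, and in case (L) also $\|\bar w\|_\infty\le M_1$. The first has finite
cost on compact intervals as a process of the linear system; in case (N1) this holds because
$w\in L^2_{\rm loc}$ and $\um=\infty$. Since $\zeta_j(0)=\bar\zeta_j(0)$, the difference
$\zeta_j-\bar\zeta_j$ takes values in $W$, and so does $\zeta-\bar\zeta$.

Let $S\in\tau_0\N$ and $j\ge2S$, and cut $\hat t_j+[S,2S]$ into intervals of length $\tau_0$. On one of
them, $(x_j,u_j)$ has cost at most $L(1+2S)\tau_0/S\le L(1+2\tau_0)$. By (D) there is thus an $R$,
independent of $S$, with $\min_{[S,2S]}\|\zeta-\bar\zeta\|\le R$. So we can choose times
$\sigma_1\ge2$ and $\sigma_{i+1}\ge\sigma_i+1$ with $\|(\zeta-\bar\zeta)(\sigma_i)\|\le R$.

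\emph{Step 2}: We connect $\zeta$ to $\bar\zeta$ for the limit data. For $\gamma\in[0,1]$ let
$(\zeta_\gamma,w_\gamma):=(1-\gamma)(\zeta,w)+\gamma(\bar\zeta,\bar w)$. This linear process satisfies
\begin{equation}\label{eq:margins}
  \phi\|e_\gamma\|\le1-\gamma\e\qquad\text{and, if }\um<\infty,\qquad
  \|w_\gamma\|\le\um-\gamma(\um-M_1).
\end{equation}
Choose $s_0\in(0,1)$ and $s_1\in(1,2)$ at which $d>0$ along $\zeta$. Apply
Proposition~\ref{prop:bridge} to the linear system, for which the two spaces called $W$ coincide. For
small $\gamma_0>0$ we get an admissible linear process from $\zeta(s_0)$ whose end point has the same
projection as $\zeta_{\gamma_0}(s_1)$. Both points lie in $\zeta(s_1)+W$, so they are equal.

From time $s_1$ on we follow $\zeta_{\gamma_0}$. At time $\sigma_i$ we pass from $\gamma_{i-1}$ to
$\gamma_i:=\min\{1,(1+\varkappa)\gamma_{i-1}\}$. To do so, we use $(\zeta_{\gamma_i},w_{\gamma_i})+(z,v)$
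on $[\sigma_i,\sigma_i+1]$, where $(z,v)$ is given by (S) with
$\omega=(\gamma_i-\gamma_{i-1})(\zeta-\bar\zeta)(\sigma_i)$ and $Z=\emptyset$. The correction is bounded
by $c_{\rm s}\varkappa R\gamma_i$. For a small $\varkappa>0$, independent of $i$, it uses at most half
of the margins in~\eqref{eq:margins}. After finitely many steps $\gamma_i=1$, and we arrive at
$\bar\zeta(s_2)$ at some time $s_2$.

Fix $r>0$ with $c_{\rm s}r\|C\|\|\phi\|_\infty\le\e/2$ for the original $\phi$, and with
$M_1+c_{\rm s}r<\um$. If $\um<\infty$, the process just constructed on $[s_0,s_2]$ is admissible. If
$\um=\infty$, we approximate its input in $L^2$ by a bounded one. In both cases we have an input
$\tilde w$ that steers $\zeta(s_0)$ admissibly to within $r/2$ of $\bar\zeta(s_2)$.

\emph{Step 3}: We return to the sequence. Follow $x_j$ on $[\hat t_j,\hat t_j+s_0]$, at cost at most
$2L$, and then apply $\tilde w(\cdot-\hat t_j)$ to the linear system. States and data converge. So, for
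large $j$, the function $d$ has a positive lower bound independent of $j$ along this piece, and the end
point is within $r$ of $\bar\zeta_j(\hat t_j+s_2)$. The difference lies in $W$. By (S) we join
$\bar\zeta_j$ within one time unit, and then we follow it forever.

After time $\hat t_j+s_0$, the input of the realization is bounded by a constant that is less than
$\um$ and independent of $j$. By~\eqref{eq:c}, the cost on $[\hat t_j,t']$ is at most
$K'+c(t'-\hat t_j)$ with $K'$ independent of $j$. For large $j$ this contradicts the choice of
$(x_j,u_j)$.
\end{proof}

\subsection{Initial and recursive feasibility}

We first show that the horizon can be extended at bounded cost. In case (N2) this is done by inserting
a loop, a classical device in infinite horizon optimal control, cf.~\cite{Lei85}.

\begin{prop}\label{prop:extend}
For each $a>0$ there are $\Gamma,T_1>0$ and $M_2<\um$ such that, for all $M\in[M_2,\um)$, $T\ge T_1$
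and all reachable $(t,\xi)$,
\[
  V(t,\xi;t+T)\le aT\quad\Longrightarrow\quad V(t,\xi;t+T+\delta)\le V(t,\xi;t+T)+\Gamma .
\]
\end{prop}
\begin{proof}
We take $T_1\ge\tau_0$. By Lemma~\ref{lem:compact} there is an optimal process $(x,u)$ on $[t,t+T]$,
and it is reachable.

\emph{Case} (N2). Let $L:=8a$, and take $N$ from Lemma~\ref{lem:cover}. Let $K$ and $M_2$ be common
constants for the first $N$ bridges. Put $\Lambda:=4N(N+1)$ and let $T_1\ge\Lambda$. Since
$\lfloor T/\Lambda\rfloor\ge T/(2\Lambda)$, some subinterval of length $\Lambda$ has cost at most
$2a\Lambda=LN(N+1)$. Cut it into $2(N+1)$ pieces of length $2N$. At least $N+1$ pieces have cost less
than $LN$. By Lemmas~\ref{lem:tame}(a) and~\ref{lem:cover}, the process crosses one of the first $N$
bridges within each of these pieces. Hence it crosses some bridge $(s_0,s_1,U_0,U_1)$ twice, with shifts
$\sigma,\sigma'$ such that $s_1+\sigma\le s_0+\sigma'$.

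Follow $x$ on $[s_1+\sigma,s_0+\sigma']$, and then use the bridge to go from $x(s_0+\sigma')\in U_0$ to
$x(s_1+\sigma)\in U_1$. This is an $M$-admissible loop of duration $\sigma'-\sigma\in P\N$ and cost at
most $2a\Lambda+K$. Insert $\lceil\delta/P\rceil$ copies of it at time $s_1+\sigma$, and delay the rest
of $(x,u)$ accordingly. By periodicity, delays affect neither admissibility nor cost. As $\ell\ge0$, the
claim holds with $\Gamma=\lceil\delta/P\rceil(2a\Lambda+K)$.

\emph{Cases} (L) \emph{and} (N1). Let $L:=3a+c$, take $\tau$, $K$ and $M_2=M_*$ from
Lemma~\ref{lem:merge}, and let $T_1\ge2\tau$. Then $aT<L(T-\tau)$. By Lemma~\ref{lem:tame}(a), the
closed set of $(L,\tau)$-tame times in $[t,t+T-\tau]$ is nonempty. Let $t'$ be its maximum and
$s:=t+T-t'$. There is no later tame time, so the same lemma gives $J(t',t+T)\ge L(s-\tau)$. On the other
hand, optimality and Lemma~\ref{lem:merge} give
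\[
  J(t',t+T)=V(t',x(t');t+T)\le K+cs .
\]
Hence $s\le(K+L\tau)/(3a)$. Using Lemma~\ref{lem:merge} once more,
\[
  V(t,\xi;t+T+\delta)\le J(t,t')+K+c(s+\delta),
\]
and $J(t,t')\le V(t,\xi;t+T)$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Gamma,T_1,M_2$ from Proposition~\ref{prop:extend} for $a=4c$, and put
$L:=\Gamma\max\{1,1/\delta\}$. In the cases (L) and (N1), take $\tau,K,M_*$ from Lemma~\ref{lem:merge}
and put $N:=1$. In case (N2), take $\tau=N$ from Lemma~\ref{lem:cover}, and let $K,M_*$ be common
constants for the first $N$ bridges. Define
\[
  \nu:=\lceil\tau/\delta\rceil,\qquad\Delta:=K+3\nu\Gamma,\qquad M_0:=\max\{M_1,M_2,M_*\},
\]
\[
  T_0:=\max\Big\{2\delta,\ \tau_0,\ T_1+\delta,\ \frac{N(\Delta+\Gamma)+\nu\Gamma}{c}\Big\}.
\]
Let $T\ge T_0$ and $M\in[M_0,\um)$. Below, $x$ and $J$ refer to the closed loop as far as it is defined,
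and $v_k:=V(t_k,x(t_k);t_k+T)$. By~\eqref{eq:c}, $v_0\le cT$.

\emph{Step 1}: Suppose that $v_k\le2cT$. By Lemma~\ref{lem:compact}, the OCP at $t_k$ has a minimizer.
For any choice of it, the closed loop extends $M$-admissibly to $t_{k+1}$, and
\[
  V(t_{k+1},x(t_{k+1});t_k+T)=v_k-J(t_k,t_{k+1})\le4c\,(T-\delta).
\]
Proposition~\ref{prop:extend}, applied with horizon $T-\delta$, yields
\begin{equation}\label{eq:step}
  v_{k+1}+J(t_k,t_{k+1})\le v_k+\Gamma .
\end{equation}

\emph{Step 2}: We claim that $v_k\le2cT$ for all $k$. Suppose that $k$ is the first index for which
this fails. Then~\eqref{eq:step} holds for all smaller indices. For $l=0,\dots,N$ consider the level
\[
  \theta_l:=cT+l(\Delta+\Gamma)\in[cT,2cT-\nu\Gamma],
\]
and let $i_l$ be the largest index $i<k$ with $v_i\le\theta_l$. By~\eqref{eq:step},
\begin{equation}\label{eq:levels}
  \theta_l-\Gamma<v_{i_l}\le\theta_l,\qquad i_l+\nu<k .
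\end{equation}
Let $i=i_l$ and $i\le j\le i+\nu$. Then $v_j\ge v_i$ by the maximality of $i$. Summing~\eqref{eq:step}
gives
\begin{equation}\label{eq:rise}
  J(t_i,t_j)\le\Gamma(j-i),\qquad v_j\le v_i+\Gamma(j-i).
\end{equation}
Hence $J(t_i,t_i+s)\le\Gamma(1+s/\delta)\le L(1+s)$ for $s\in[0,\tau]$. So the closed loop is
$(L,\tau)$-tame at each of the times $t_{i_l}$.

In the cases (L) and (N1), Lemma~\ref{lem:merge} gives $v_{i_1}\le cT+K$, whereas~\eqref{eq:levels}
gives $v_{i_1}>cT+\Delta$. This is a contradiction.

In case (N2), Lemma~\ref{lem:cover} gives $i=i_l$ and $i'=i_{l'}$ with $l<l'$ such that the closed
loop crosses the same bridge $(s_0,s_1,U_0,U_1)$ within $[t_i,t_i+\tau]$ and within
$[t_{i'},t_{i'}+\tau]$. Let $\sigma$ and $\sigma'$ be the shifts. We build an $M$-admissible process
from $(t_{i'},x(t_{i'}))$ out of four pieces:
\begin{enumerate}[1.]
\item the closed loop on $[t_{i'},s_0+\sigma']$;
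\item a passage over the bridge from $x(s_0+\sigma')$ to $x(s_1+\sigma)$, on $[s_0+\sigma',s_1+\sigma']$;
\item the closed loop on $[s_1+\sigma,t_{i+\nu}]$, shifted in time by $\sigma'-\sigma$;
\item the optimal process computed at $t_{i+\nu}$, shifted in time by $\sigma'-\sigma$.
\end{enumerate}
The shift is a multiple of $P$, and the last two pieces lie in $[P,\infty)$ both before and after it.
So their admissibility and cost are unchanged. Since $\sigma'-\sigma\ge t_{i'}-t_i-\tau$, the process
ends at a time $t_{i+\nu}+T+\sigma'-\sigma\ge t_{i'}+T$. By~\eqref{eq:rise},
\[
  v_{i'}\le\nu\Gamma+K+\nu\Gamma+v_{i+\nu}\le v_i+\Delta .
\]
But~\eqref{eq:levels} gives $v_{i'}>\theta_{l'}-\Gamma\ge\theta_l+\Delta\ge v_i+\Delta$. This
contradiction proves the claim. By Step~1, the algorithm is initially and recursively feasible.

\emph{Step 3}: Summing~\eqref{eq:step} now gives
\begin{equation}\label{eq:total}
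  J(t_i,t_j)\le2cT+\Gamma(j-i)\qquad\text{for all }i\le j .
\end{equation}
So the closed-loop cost on intervals of length $\tau_0$ is uniformly bounded. By (D), so is the state.
Since $\|u\|_\infty\le M$, the functions $t\mapsto d(t,x(t))$ have a common Lipschitz constant for all
closed-loop solutions. By Lemma~\ref{lem:margin} they have a common positive lower bound, which gives
$\e'$.
\end{proof}

\subsection{Closed-loop performance}

In this subsection we assume (L). We show that two processes can be exchanged at exponentially small
total cost. We write $J(\pi)$ for the cost of a process $\pi$ on its whole interval.

\begin{lemma}\label{lem:exchange}
For each $a>0$ there is $M_3<\um$ such that for each $M\in[M_3,\um)$ there are $K_1,\kappa,T_2>0$ with
the following property. Let $T\ge T_2$, and let $\pi=(x,u)$ and $\pi'=(x',u')$ be $M$-admissible on
$[t,t+T]$, with $x(t)=x'(t)$ and $J(\pi)+J(\pi')\le aT$. Then there are $M$-admissible processes
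$\pi^1,\pi^2$ on $[t,t+T]$, starting at $x(t)$, such that $\pi^1=\pi$ on $[t,t+\delta]$, $\pi^1$ ends at
$x'(t+T)$, and
\[
  J(\pi^1)+J(\pi^2)\le J(\pi)+J(\pi')+K_1\me^{-\kappa T}.
\]
\end{lemma}
\begin{proof}
With $\vartheta$ from (S), choose $M'<M_3<\um$ such that $\rho(u)\ge4a/\vartheta$ for $\|u\|>M'$. The
remaining constants in this proof may depend on $M$.

Let $T\ge2\delta+2$. Then $[t+\delta,t+T]$ contains at least $T/2$ non-overlapping unit intervals. On
$N\ge T/4$ of them, say $I_1,\dots,I_N$ from left to right, the joint cost of $\pi$ and $\pi'$ is at
most $4a$. By~\eqref{eq:obs} and Lemma~\ref{lem:margin}, there is $\mu>0$ such that $d\ge\mu$ on each
$I_i$ along both processes. The set $Z_i\subset I_i$ on which $\max\{\|u\|,\|u'\|\}>M'$ has measure at
most $\vartheta$. The numbers
\[
  Q_i:=\int_{I_i}\|C(x-x')\|^2+\|u-u'\|^2\dd s
\]
are uniformly bounded, and $\|x-x'\|^2\le c_{\rm o}Q_i$ on $I_i$.

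Let $\pi_\theta:=(1-\theta)\pi+\theta\pi'$. Given $0=\theta_0<\dots<\theta_N=1$, put
$\Delta_i:=\theta_i-\theta_{i-1}$. By (S), there is a process $\omega_i$ on $I_i$ that starts at the
value of $\Delta_i(x-x')$, ends at $0$, has zero input on $Z_i$, and satisfies
$\|\omega_i\|_\infty\le c_{\rm s}\Delta_i\sqrt{c_{\rm o}Q_i}$. Extend $\omega_i$ by zero to the right.
Define $(\pi^1,\pi^2):=(\pi,\pi')$ before $I_1$, and
\[
  \pi^1:=\pi_{\theta_i}+\omega_i,\qquad\pi^2:=\pi_{1-\theta_i}-\omega_i
\]
from the beginning of $I_i$ to that of $I_{i+1}$, or to $t+T$ if $i=N$. The states are continuous, and
$\pi^1$ ends at $x'(t+T)$.

If all $\Delta_i$ are below a fixed threshold, then on $I_i$ both new processes take values in the
convex set $\{d\ge\mu/2,\ \|u\|\le M\}$. In particular, they are $M$-admissible. On this set the Hessian
of $\ell$ with respect to $(x,u)$ is bounded by some $H$. Omitting the time argument, we get on $I_i$
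\begin{align*}
  \ell(\pi^1)+\ell(\pi^2)-\ell(\pi_{\theta_i})-\ell(\pi_{1-\theta_i})
  &=\int_0^1\big(\nabla\ell(\pi_{\theta_i}+s\omega_i)-\nabla\ell(\pi_{1-\theta_i}-s\omega_i)\big)^\top
    \omega_i\dd s\\
  &\le H\big(\|\pi-\pi'\|+\|\omega_i\|\big)\|\omega_i\| .
\end{align*}
The integral of the last expression over $I_i$ is at most $c_1\Delta_iQ_i$ for some $c_1$. Expanding
both fractions in~\eqref{eq:cost} into geometric series shows that
$\ell-\phi^2\|e\|^2-\lambda\|u\|^2$ is convex. With $c_2:=2\min\{\lambda,\inf\phi^2\}$, this gives
\[
  \ell(\pi_\theta)+\ell(\pi_{1-\theta})\le\ell(\pi)+\ell(\pi')
  -c_2\theta(1-\theta)\big(\|C(x-x')\|^2+\|u-u'\|^2\big)
\]
on all of $[t,t+T]$. Therefore
\begin{equation}\label{eq:excess}
  J(\pi^1)+J(\pi^2)-J(\pi)-J(\pi')\le\sum_{i=1}^N\big(c_1\Delta_i-c_2\theta_i(1-\theta_i)\big)Q_i .
\end{equation}
Choose $\theta_i:=(1+\me^{-\varkappa(i-N/2)})^{-1}$ for $0<i<N$. For $1<i<N$ we then have
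\[
  \Delta_i=(\me^\varkappa-1)\theta_{i-1}(1-\theta_i)\le(\me^\varkappa-1)\theta_i(1-\theta_i).
\]
For a small fixed $\varkappa>0$, these $\Delta_i$ are below the threshold and their terms
in~\eqref{eq:excess} are nonpositive. The two remaining increments satisfy
$\Delta_1,\Delta_N\le\me^{\varkappa(1-T/8)}$, which is below the threshold for large $T$. The claim
follows with $\kappa=\varkappa/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perf}]
Take $\tau,K,M_*$ from Lemma~\ref{lem:merge} for $L=5c$, and $M_3$ from Lemma~\ref{lem:exchange} for
$a=13c$. Increase $M_0$ so that $M_0\ge\max\{M_*,M_3\}$. Fix $M\in[M_0,\um)$ and let $T$ be large. Fix
$k$, and write $V_k(T'):=V(t_k,x(t_k);t_k+T')$.

The optimal process computed at $t_k$ has cost at most $2cT<5c(T-\tau)$. By Lemma~\ref{lem:tame}(a) it
is $(5c,\tau)$-tame at some time. Lemma~\ref{lem:merge} therefore gives
\[
  V_k(T')\le2cT+K+cT'\le4cT'\qquad\text{for all }T'\ge T .
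\]
We measure the loss caused by the $k$-th step for the horizon $T'$ by
\[
  r(T'):=J(t_k,t_{k+1})+V(t_{k+1},x(t_{k+1});t_k+T')-V_k(T'),
\]
so that $r(T)=0$. We claim that
\begin{equation}\label{eq:double}
  r(T'')\le r(T')+K_1\me^{-\kappa T'}\qquad\text{if }T\le T'\le T''\le2T'\text{ and }r(T')\le1 .
\end{equation}
Let $\pi$ follow the closed loop on $[t_k,t_{k+1}]$ and continue optimally up to $t_k+T'$. Then
$J(\pi)=V_k(T')+r(T')$. Let $\pi''$ attain $V_k(T'')$, and let $\pi'$ be its restriction to
$[t_k,t_k+T']$. Since $J(\pi)+J(\pi')\le12cT'+1\le13cT'$, Lemma~\ref{lem:exchange} yields $\pi^1$ and
$\pi^2$. Continue $\pi^1$ by the rest of $\pi''$. The resulting process begins with the $k$-th
closed-loop step, and its cost is at most
\[
  J(\pi)+V_k(T'')-J(\pi^2)+K_1\me^{-\kappa T'} .
\]
As $J(\pi^2)\ge V_k(T')$, this proves~\eqref{eq:double}.

For large $T$ we have $K_1\sum_{j\ge0}\me^{-\kappa2^jT}\le2K_1\me^{-\kappa T}\le1$. Doubling the horizon
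repeatedly, we conclude that $r(T')\le2K_1\me^{-\kappa T}$ for all $T'\ge T$. For $t_k+T\le S$, the
choice $T'=S-t_k$ gives
\[
  J(t_k,t_{k+1})\le V(t_k,x(t_k);S)-V(t_{k+1},x(t_{k+1});S)+2K_1\me^{-\kappa T}.
\]
There are at most $S/\delta$ such indices $k$, and the sum over them telescopes. The remaining part of
$[0,S]$ is shorter than $T$. By~\eqref{eq:total}, its cost is at most $2cT+\Gamma(T/\delta+1)$. This
completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For linear systems and two classes of nonlinear systems, solvability of the tracking problem is
necessary and sufficient for FMPC with a long horizon to succeed. The poles of the stage cost keep the
closed loop away from all states from which the funnel cannot be maintained, although these states are
never computed. For linear systems, the mean cost is also optimal up to an exponentially small error.
The results assume an exact model and full state measurements. Computable bounds on the horizon remain
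open, as does the extension of (N2) to almost periodic data.

\end{document}
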